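\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\epsilon}
\newcommand{\VC}{\textnormal{VC}}
\newcommand{\disc}{\textnormal{disc}}
\newcommand{\dev}{\textnormal{dev}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title[Regular decompositions and bounded $\VC_2$-dimension]{A short proof of the polynomial bound for regular decompositions of $3$-uniform hypergraphs of bounded $\VC_2$-dimension}
\author{Claude}
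\date{Autonomous unpublished manuscript}

\begin{abstract}
Terry proved that a $3$-uniform hypergraph of bounded $\VC_2$-dimension has a regular decomposition in which the pairs between any two vertex classes are split into only polynomially many parts. We give a short proof that uses no hypergraph regularity lemma, no hypergraph counting lemma and no packing lemma. An entropy inequality shows that almost every triple can be recognized as an edge or a non-edge from the neighborhoods of its vertices and pairs in a sample of polynomial size. Graph regularity and the Sauer--Shelah lemma then finish the argument. The proof also gives an explicit exponent, and it lowers the bound on the number of vertex classes from Wowzer type to a single tower.
\end{abstract}
\maketitle

\section{Introduction}

Szemer\'edi's regularity lemma \cite{Sz} divides the vertices of a graph into boundedly many classes, most pairs of which span quasirandom graphs. Its strong analogues for $3$-uniform hypergraphs, or \emph{$3$-graphs}, are due to Frankl and R\"odl \cite{FR} and to Gowers \cite{Go}. They divide the vertices into $t$ classes, and the pairs between any two classes into $\ell$ quasirandom graphs. Their proofs apply graph regularity repeatedly, and bound $t$ and $\ell$ by a Wowzer function, that is, an iterated tower. Moshkovitz and Shapira \cite{MS} showed that this cannot be avoided for $t$.

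Graphs of bounded VC-dimension have regular partitions of polynomial size, by results of Alon--Fischer--Newman \cite{AFN}, Lov\'asz--Szegedy \cite{LS} and Fox--Pach--Suk \cite{FPS}. The corresponding notion for strong regularity of $3$-graphs goes back to Shelah \cite{Sh2}.

\begin{definition}
The \emph{$\VC_2$-dimension} $\VC_2(H)$ of a $3$-graph $H=(V,E)$ is the greatest $k$ for which one can find vertices $a_1,\dots,a_k$, $b_1,\dots,b_k$ and $(c_R)_{R\subseteq[k]^2}$ satisfying
\[
a_ib_jc_R\in E\iff (i,j)\in R .
\]
\end{definition}

Chernikov and Towsner \cite{CT} and Terry and Wolf \cite{TW} showed that $3$-graphs of bounded $\VC_2$-dimension have decompositions in which most triads have density close to $0$ or $1$. Terry \cite[Theorems 1.3 and 3.1]{T23} then proved that $\ell$ can be taken polynomial. We give a new proof of Terry's theorem, in the following form. The terminology is recalled in Subsection \ref{ss:reg}.

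\begin{theorem}\label{thm:main}
For each $k\geq1$ there is $\e_1^*>0$ with the following property. Given $0<\e_1<\e_1^*$ and any $\e_2:\mathbb N\to(0,1]$, there is $T$ such that every sufficiently large $3$-graph $H$ with $\VC_2(H)<k$ has a $\dev_{2,3}(\e_1,\e_2(\ell))$-regular $(t,\ell,\e_1,\e_2(\ell))$-decomposition with $\ell\leq\e_1^{-4k^3}$ and $t\leq T$.
\end{theorem}

In \cite{T23} the exponent is an unspecified function of $k$, and $T$ is the bound from the regularity lemma for $3$-graphs. Our $T$ is a tower of height polynomial in $1/\e_1$ and $1/\e_2(\ell)$; see Theorem \ref{thm:main2}.

The proof in \cite{T23} starts from a regular decomposition. Two results of \cite{TW}, both resting on the hypergraph counting lemma, show that it is homogeneous and that certain auxiliary edge-colored graphs omit a fixed pattern. The parts of the pair partition are clustered using Haussler's packing lemma, and a long argument shows that merging each cluster preserves homogeneity. Terry gave a second proof with similar techniques in \cite{T4}. Gishboliner, Shapira and Wigderson \cite{GSW} developed a cylinder regularity lemma for hypergraphs and used it to bound $t$ by a double tower when $\e_2$ is polynomial, but their argument gives a tower-type bound for $\ell$.

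Our proof reads the pair partition directly from $H$. For a suitable set $S$ of polynomially many vertices, we color each pair by its neighborhood in $S$ and each vertex by its link in $S$. There are two observations.
\begin{enumerate}
\item The colors of the vertices and pairs of a triple almost always determine whether it is an edge (Proposition \ref{prop:predict}).
\item Between two classes of a Szemer\'edi partition, polynomially many colors typically account for almost all pairs (Lemma \ref{lem:few}).
\end{enumerate}
It then remains to cut the color classes into pieces of equal density. Apart from elementary probability and entropy, the only results we use without proof are the Sauer--Shelah lemma and Szemer\'edi's lemma for graphs.

Several ingredients have precedents. A qualitative form of (1) is due to Chernikov and Towsner \cite{CT}, and colorings defined by a random sample were used for regularization by Ishigami \cite{Is}. We deduce (1) from the fact that there are few $3$-graphs of bounded $\VC_2$-dimension. That fact is due to Terry \cite{T18} (see also \cite{CPT}), and we reprove it by Erd\H os's counting argument \cite{Er}. The deduction is in the spirit of the leave-one-out argument of Haussler, Littlestone and Warmuth \cite{HLW}, and of the link between small entropy and $\{0,1\}$-valued limit objects \cite{HJS,AFP}. Observation (2) is a graph-level counterpart of the encoding argument of \cite{TW,T23}. As in \cite{T23}, the proof ends with random slicing in the manner of \cite{FR} and the fact that homogeneous triads are regular; we prove both steps. What is new is the polynomial bound in (1) and its combination with (2).

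We do not know the best exponent in Theorem \ref{thm:main}.

\begin{problem}
Can $4k^3$ be replaced by $Ck$ for an absolute constant $C$?
\end{problem}

\section{Preliminaries}

Subsections \ref{ss:not} and \ref{ss:reg} contain definitions and standard facts about graphs. Subsection \ref{ss:vc} counts $3$-graphs of bounded $\VC_2$-dimension, Subsection \ref{ss:types} proves the two observations above, and Subsection \ref{ss:other} contains the two routine final steps.

\subsection{Notation}\label{ss:not}
We write $xy$ and $xyz$ for unordered pairs and triples; in particular, $xyz\in E$ implies that $x,y,z$ are distinct. For disjoint nonempty sets $U,W$, let $K_2[U,W]=\{uw:u\in U,w\in W\}$. The \emph{density} of $P\subseteq K_2[U,W]$ is $d_P=|P|/(|U||W|)$. We identify a graph $G$ with its edge set, put $G[U,W]=G\cap K_2[U,W]$, and write $K_3^{(2)}(G)$ for its set of triangles. An \emph{equipartition} is a partition whose classes differ in size by at most $1$.

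Unless stated otherwise, random elements are chosen uniformly and independently. Logarithms are to base $2$, and $a=b\pm c$ means $|a-b|\leq c$. The tower function is given by $\Tw(0)=1$ and $\Tw(h+1)=2^{\Tw(h)}$, with non-integer arguments rounded up.

\subsection{Regularity}\label{ss:reg}
We use the notions of regularity from \cite{T23}.

\begin{definition}
Let $P\subseteq K_2[U,W]$ and $d\in[0,1]$. Then $P$ \emph{has $\dev_2(\e,d)$} if $|d_P-d|<\e$ and
\[
\EE_{u_0,u_1\in U,\ w_0,w_1\in W}\prod_{i,j\in\{0,1\}}\big(1_P(u_iw_j)-d_P\big)\leq\e .
\]
It \emph{has $\disc_2(\eta,d)$} if $|P\cap K_2[U',W']|=d|U'||W'|\pm\eta|U||W|$ for all $U'\subseteq U$ and $W'\subseteq W$. We abbreviate $\disc_2(\eta,d_P)$ to $\disc_2(\eta)$.
\end{definition}

\begin{definition}\label{def:triad}
Let $H=(V,E)$ be a $3$-graph and $G$ a tripartite graph with classes $X,Y,Z\subseteq V$. Let $d_H(G)$ be the proportion of triangles of $G$ that lie in $E$ (or $0$ if there are none). Put $h(x,y,z)=1_E(xyz)-d_H(G)$ for $xyz\in K_3^{(2)}(G)$, and $h(x,y,z)=0$ otherwise. Then $G$ \emph{has $\dev_{2,3}(\e_1,\e_2)$ with respect to $H$} if, for some $d\in(0,1)$, the graphs $G[X,Y]$, $G[X,Z]$, $G[Y,Z]$ have $\dev_2(\e_2,d)$ and
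\begin{equation}\label{eq:oct}
\EE_{x_0,x_1\in X,\ y_0,y_1\in Y,\ z_0,z_1\in Z}\prod_{i,j,s\in\{0,1\}}h(x_i,y_j,z_s)\leq\e_1d^{12}.
\end{equation}
It is \emph{$\mu$-homogeneous} if $d_H(G)\leq\mu$ or $d_H(G)\geq1-\mu$.
\end{definition}

\begin{definition}
Let $H=(V,E)$ be a $3$-graph on $n$ vertices. A \emph{$(t,\ell,\e_1,\e_2)$-decomposition} consists of an equipartition $V=V_1\cup\dots\cup V_t$ and partitions $K_2[V_i,V_j]=P_{ij}^1\cup\dots\cup P_{ij}^\ell$ for $i<j$, such that the parts having $\dev_2(\e_2,1/\ell)$ cover at least $(1-\e_1)\binom n2$ pairs. Its \emph{triads} are the tripartite graphs $P_{ij}^\alpha\cup P_{is}^\beta\cup P_{js}^\gamma$ with $i<j<s$. It is \emph{$\dev_{2,3}(\e_1,\e_2)$-regular} if all but at most $\e_1n^3$ triples are triangles of triads having $\dev_{2,3}(\e_1,\e_2)$ with respect to $H$.
\end{definition}

We need Szemer\'edi's lemma in its standard form for several graphs and a prescribed initial partition (see \cite{Sz,KS,FR}).

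\begin{theorem}[Szemer\'edi]\label{thm:sz}
There is an absolute constant $C_0$ such that the following holds for all $0<\eta\leq1/2$, all $r,h\geq1$ and all sufficiently large $V$. Given graphs $G_1,\dots,G_r$ on $V$, every equipartition of $V$ into at most $\Tw(h)$ classes is refined by an equipartition $V_1,\dots,V_t$ with $t\leq\Tw(h+(r/\eta)^{C_0})$ such that, for all but at most $\eta t^2$ pairs $i<j$, each of $G_1[V_i,V_j],\dots,G_r[V_i,V_j]$ has $\disc_2(\eta)$.
\end{theorem}

The bound is the usual one: the sum of the $r$ mean square densities is at most $r$, and each refinement step raises it by at least a fixed power of $\eta$. The next facts are also standard.

\begin{fact}\label{fact:count}
\leavevmode
\begin{enumerate}
\item[(a)] Let $F$ be a graph with a set $U_a$ attached to each vertex $a$, where adjacent vertices receive disjoint sets. Suppose $P_{ab}\subseteq K_2[U_a,U_b]$ has $\disc_2(\eta,d_{ab})$ for each $ab\in F$. For random $u_a\in U_a$, the probability that $u_au_b\in P_{ab}$ for all $ab\in F$ is $\prod_{ab\in F}d_{ab}\pm|F|\eta$.
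\item[(b)] If $P\subseteq K_2[U,W]$ has $\disc_2(\eta,d)$ with $\eta>0$, then it has $\dev_2(8\eta,d)$.
\end{enumerate}
\end{fact}

\begin{proof}
If $P$ has $\disc_2(\eta,d)$, then $|\EE_{u,w}(1_P(uw)-d)f(u)f'(w)|\leq\eta$ for all $[0,1]$-valued $f,f'$, since the extreme values are attained at indicator functions. For (a), replace the factors of $\prod_{ab\in F}1_{P_{ab}}(u_au_b)$ by the constants $d_{ab}$ one at a time. Fixing all variables except $u_a,u_b$ shows that each replacement changes the mean by at most $\eta$. For (b), note that $|d_P-d|\leq\eta$, so $P$ has $\disc_2(2\eta)$. With $u_1,w_1$ fixed, the product defining $\dev_2$ has the form $(1_P(u_0w_0)-d_P)f(u_0)f'(w_0)$ with $|f|,|f'|\leq1$. Splitting $f$ and $f'$ into positive and negative parts bounds its mean by $4\cdot2\eta$.
\end{proof}

\subsection{VC-dimension}\label{ss:vc}
A family $\calF$ of sets \emph{shatters} a set $D$ if every subset of $D$ has the form $F\cap D$ with $F\in\calF$.

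\begin{theorem}[Sauer \cite{Sa}, Shelah \cite{Sh1}]\label{thm:ss}
A family of subsets of an $N$-element set that shatters no set of size greater than $d$ has at most $(N+1)^d$ members.
\end{theorem}

\begin{lemma}\label{lem:speed}
Let $k\geq1$ and $r\geq3$, and let $\calH_r$ be the set of $3$-graphs on $[r]$ of $\VC_2$-dimension less than $k$. Then $\log|\calH_r|\leq3r^{3-1/k^2}\log r$.
\end{lemma}

\begin{proof}
View $\calH_r$ as a family of subsets of $\binom{[r]}3$, and suppose it shatters $D$. By Theorem \ref{thm:ss}, it suffices to show that $|D|\leq r^{3-1/k^2}$. Choose $a_1,\dots,a_k,b_1,\dots,b_k,c\in[r]$ at random, and let $p$ be the probability that $a_ib_jc\in D$ for all $i,j$. By Jensen's inequality,
\[
p=\EE_{c,a_1,\dots,a_k}\Big(\EE_b\prod_{i}1_D(a_ibc)\Big)^k\geq\Big(\EE_{c,b}\big(\EE_a1_D(abc)\big)^k\Big)^k\geq\big(6|D|/r^3\big)^{k^2}.
\]
If the $a_i$ and $b_j$ are all distinct, then fewer than $2^{k^2}$ vertices $c$ satisfy $a_ib_jc\in D$ for all $i,j$. Otherwise we could label $2^{k^2}$ of them as $(c_R)_{R\subseteq[k]^2}$, and a member of $\calH_r$ meeting $D$ in exactly $\{a_ib_jc_R:(i,j)\in R\}$ would have $\VC_2$-dimension at least $k$. The $a_i$ and $b_j$ fail to be distinct with probability at most $2k^2/r$. Hence $p\leq(2k^2+2^{k^2})/r\leq4^{k^2}/r$, and so $6|D|/r^3\leq4r^{-1/k^2}$.
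\end{proof}

\subsection{Types over a sample}\label{ss:types}
Given a $3$-graph $H=(V,E)$ and $S\subseteq V$, put
\[
L(x)=\Big\{aa'\in\binom S2:xaa'\in E\Big\}\qquad\text{and}\qquad N(xy)=\{a\in S:xya\in E\}.
\]
The \emph{type} over $S$ of an ordered triple of distinct vertices is
\[
\tp(x,y,z)=\big(L(x),L(y),L(z),N(xy),N(xz),N(yz)\big).
\]
The following proposition is the main step of the proof.

\begin{proposition}\label{prop:predict}
Let $\delta>0$ be sufficiently small in terms of $k$, and let $m=\lceil\delta^{-2k^2}\rceil$. Suppose $H=(V,E)$ has $\VC_2(H)<k$ and $n=|V|$ is sufficiently large. Then there are $S\in\binom Vm$ and a $\{0,1\}$-valued function $g$ such that
\[
1_E(xyz)=g(\tp(x,y,z))
\]
for all but at most $\delta n^3$ ordered triples $(x,y,z)$ of distinct vertices.
\end{proposition}

\begin{proof}
Let $r=m+3$ and let $(v_1,\dots,v_r)$ be a uniformly random sequence of distinct vertices. For $e\in\binom{[r]}3$ put $X_e=1_E(\{v_i:i\in e\})$ and $Y_e=(X_{e'})_{e'\neq e}$. The random $3$-graph $X=(X_e)_e$ always lies in $\calH_r$. Write $\Ent$ for Shannon entropy. By symmetry, the chain rule, and the fact that conditioning does not increase entropy,
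\[
\binom r3\Ent(X_{123}\mid Y_{123})=\sum_e\Ent(X_e\mid Y_e)\leq\Ent(X)\leq\log|\calH_r|.
\]
By Lemma \ref{lem:speed}, $\Ent(X_{123}\mid Y_{123})=O(r^{-1/k^2}\log r)=O_k(\delta^2\log(1/\delta))$, which is at most $\delta/2$.

Guess $X_{123}$ to be its more likely value given $Y_{123}$. A bit whose less likely value has probability $p$ has entropy at least $p\log(1/p)\geq p$. The guess is therefore wrong with probability at most $\delta/2$. Fix values of $v_4,\dots,v_r$ for which the conditional probability of a wrong guess is at most $\delta/2$, and let $S=\{v_4,\dots,v_r\}$.

Every $e\neq123$ contains at most two of $1,2,3$. So $Y_{123}$, and with it the guess, is now a function of $\tp(v_1,v_2,v_3)$. This defines $g$, which we extend arbitrarily to the remaining types. It errs on at most $\delta n^3/2$ ordered triples from $V\setminus S$, and only $3mn^2\leq\delta n^3/2$ ordered triples can meet $S$.
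\end{proof}

The set $N(xy)$ has $2^m$ possible values. We next show that within a regular pair only polynomially many of them matter. For $A\in\binom Sk$ and $B\subseteq A$, define the graph
\[
G_{A,B}=\Big\{xy\in\binom V2:N(xy)\cap A=B\Big\}.
\]

\begin{lemma}\label{lem:few}
Let $m\geq k$, $q=k2^{k^2}$, $0<\theta<1$ and $0<\eta\leq\theta^q/(2q)$. Suppose $\VC_2(H)<k$, $|S|=m$, and $U,W\subseteq V$ are disjoint and sufficiently large in terms of $k$ and $\theta$. If every $G_{A,B}[U,W]$ has $\disc_2(\eta)$, then there is a family $\calF$ of at most $(m+1)^{k-1}$ subsets of $S$ such that $N(xy)\in\calF$ for all but at most $m^k\theta|U||W|$ pairs $xy\in K_2[U,W]$.
\end{lemma}

\begin{proof}
We claim that each $A=\{a_1,\dots,a_k\}\in\binom Sk$ has a subset $B_A$ for which $G_{A,B_A}[U,W]$ has density less than $\theta$. Suppose not. Choose $b_j\in U$ for $j\in[k]$ and $c_R\in W$ for $R\subseteq[k]^2$ at random. By Fact \ref{fact:count}(a), the $q$ conditions
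\[
N(b_jc_R)\cap A=\{a_i:(i,j)\in R\}
\]
hold simultaneously with probability at least $\theta^q-q\eta\geq\theta^q/2$. As $U$ and $W$ are large, they hold for some choice of distinct vertices outside $A$. Then $a_ib_jc_R\in E$ exactly when $(i,j)\in R$, contradicting $\VC_2(H)<k$.

Let $\calF$ consist of the sets $F\subseteq S$ with $F\cap A\neq B_A$ for all $A\in\binom Sk$. It shatters no set of size $k$, so $|\calF|\leq(m+1)^{k-1}$ by Theorem \ref{thm:ss}. Any $xy\in K_2[U,W]$ with $N(xy)\notin\calF$ lies in one of the at most $m^k$ graphs $G_{A,B_A}[U,W]$.
\end{proof}

\subsection{Other preliminaries}\label{ss:other}
The next lemma cuts quasirandom color classes into parts of equal density.

\begin{lemma}\label{lem:slice}
Let $\eta>0$ and $M,\ell\geq1$, and let $U,W$ be sufficiently large disjoint sets. Suppose $K_2[U,W]$ is partitioned into graphs $C_0,\dots,C_M$, each having $\disc_2(\eta)$. Then it can be partitioned into graphs $P^1,\dots,P^\ell$, each having $\disc_2((M+2)\eta,1/\ell)$, so that all but at most $M$ of the $P^\alpha$ are contained in a single $C_i$.
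\end{lemma}

\begin{proof}
Discard the empty $C_i$ and cut $[0,1)$ into half-open intervals $I_i$ of lengths $d_{C_i}$. Give each pair in $C_i$ an independent uniformly random point of $I_i$. Let $P^\alpha$ consist of the pairs whose point lies in $J_\alpha=[\frac{\alpha-1}\ell,\frac\alpha\ell)$. All but at most $M$ of the $J_\alpha$ lie inside a single $I_i$, and then $P^\alpha\subseteq C_i$.

For $U'\subseteq U$ and $W'\subseteq W$, the expected size of $P^\alpha\cap K_2[U',W']$ is
\[
\sum_i\frac{|I_i\cap J_\alpha|}{d_{C_i}}\,\big|C_i\cap K_2[U',W']\big|=\frac{|U'||W'|}\ell\pm(M+1)\eta|U||W|.
\]
By Hoeffding's inequality, the size differs from its expectation by more than $\eta|U||W|$ with probability at most $2\exp(-2\eta^2|U||W|)$. A union bound over the $\ell2^{|U|+|W|}$ choices of $\alpha,U',W'$ completes the proof.
\end{proof}

Lastly, homogeneous triads are regular. This is a variant of \cite[Proposition 2.24]{T23}, and a short second moment proof is given in the appendix.

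\begin{proposition}\label{prop:hom}
Let $0<d<1$, $0<\mu\leq1/2$ and $0<\eta\leq(\mu d^{12}/9)^2$. Suppose the tripartite graph $G$ is $\mu$-homogeneous for $H$, and its three bipartite graphs have $\disc_2(\eta,d)$. Then $G$ has $\dev_{2,3}(3\mu,8\eta)$ with respect to $H$.
\end{proposition}

\section{Proof of Main Theorem}

Theorem \ref{thm:main} is contained in the following statement, which also records homogeneity and the bound on $t$.

\begin{theorem}\label{thm:main2}
For each $k\geq1$ there are $\e_1^*,C>0$ such that for every $0<\e_1<\e_1^*$ there is an integer $\ell\leq\e_1^{-4k^3}$ with the following property. For any $\e_2:\mathbb N\to(0,1]$, every $3$-graph $H$ with $\VC_2(H)<k$ on a sufficiently large number $n$ of vertices has a $(t,\ell,\e_1,\e_2(\ell))$-decomposition with
\[
t\leq\Tw\big((\e_1\e_2(\ell))^{-C}\big)
\]
in which all but at most $\e_1\binom n3$ triples are triangles of triads that are $\e_1$-homogeneous and have $\dev_{2,3}(\e_1,\e_2(\ell))$ with respect to $H$.
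\end{theorem}

This explicit bound on $t$ takes the place of the Wowzer-type bound in \cite[Theorem 3.1]{T23}. When $\e_2(x)$ is polynomial in $\e_1$ and $1/x$, it is a tower of height polynomial in $1/\e_1$. A lower bound of the same shape follows from work of Terry \cite{T2}, as explained in \cite{GSW}.

In the proof we take the sample $S$ from Proposition \ref{prop:predict} and use Lemma \ref{lem:few} to record $N(xy)$ with polynomially many colors. We then regularize and slice the color classes. The type is constant on the triangles of almost every resulting triad, and this forces most triads to be homogeneous.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $\e_1$ be sufficiently small in terms of $k$, and set
\[
\mu=\e_1/3,\qquad\delta=\e_1^2/300,\qquad m=\lceil\delta^{-2k^2}\rceil,\qquad M=(m+1)^{k-1},\qquad\ell=\lceil M/\delta\rceil.
\]
Then $\ell=O_k(\e_1^{-4k^2(k-1)-2})$, so $\ell\leq\e_1^{-4k^3}$. Put $\theta=\delta/m^k$ and $q=k2^{k^2}$. Let $\eta$ be the largest number satisfying
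\[
\eta\leq\frac{\theta^q}{2q}\qquad\text{and}\qquad\eta':=(M+2)\eta\leq\min\Big\{\frac{\e_2(\ell)}8,\Big(\frac\mu{9\ell^{12}}\Big)^2\Big\}.
\]
Note that $\eta\leq\delta$, $\eta'\leq1/\ell$ and $1/\eta\leq\e_1^{-O_k(1)}/\e_2(\ell)$. Let $H=(V,E)$ be as in the statement, and take $S$ and $g$ from Proposition \ref{prop:predict}. The number of classes in each equipartition below is bounded independently of $n$, so all classes are large.

\medskip
\noindent\emph{Step 1: coloring the pairs.}
The function $L$ takes at most $2^{m^2}$ values. List the vertices so that those with the same value are consecutive, and cut the list into an equipartition with $t_0=\lceil2^{m^2}/\delta\rceil$ blocks. Then $L$ is nonconstant on at most $2^{m^2}$ blocks, which together contain at most $2\delta n$ vertices.

Apply Theorem \ref{thm:sz} to this equipartition and the at most $(2m)^k$ graphs $G_{A,B}$, obtaining $U_1,\dots,U_{t_1}$. Call a pair $ij\in\binom{[t_1]}2$ \emph{tame} if every $G_{A,B}[U_i,U_j]$ has $\disc_2(\eta)$ and $L$ is constant on each of $U_i$ and $U_j$. For tame $ij$, take the family $\calF_{ij}$ given by Lemma \ref{lem:few} and label its members by distinct elements of $[M]$.

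Define $\chi:\binom V2\to\{0,\dots,M\}$ as follows. If $xy\in K_2[U_i,U_j]$ with $ij$ tame and $N(xy)\in\calF_{ij}$, let $\chi(xy)$ be the label of $N(xy)$. Otherwise let $\chi(xy)=0$. By construction,
\begin{itemize}
\item[$(*)$] if $x\in U_i$, $y\in U_j$ and $\chi(xy)\neq0$, then $L(x)$, $L(y)$ and $N(xy)$ are determined by $i$, $j$ and $\chi(xy)$.
\end{itemize}
At most $\delta n^2$ pairs lie inside a class, since $t_1\geq1/\delta$. At most $2\delta n^2$ meet a block on which $L$ is nonconstant. At most $2\eta n^2$ join an exceptional pair of classes in Theorem \ref{thm:sz}, and at most $m^k\theta n^2=\delta n^2$ are exceptional in Lemma \ref{lem:few}. So at most $6\delta n^2$ pairs have color $0$.

\medskip
\noindent\emph{Step 2: the decomposition.}
Apply Theorem \ref{thm:sz} to $U_1,\dots,U_{t_1}$ and the $M+1$ color classes of $\chi$, obtaining a refinement $V_1,\dots,V_t$. Since $t_0\leq\Tw(2m^2)$, we have
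\[
t\leq\Tw\Big(2m^2+\big((2m)^k/\eta\big)^{C_0}+\big((M+1)/\eta\big)^{C_0}\Big)\leq\Tw\big((\e_1\e_2(\ell))^{-C}\big)
\]
for some $C=C(k)$. If all color classes have $\disc_2(\eta)$ between $V_i$ and $V_j$, partition $K_2[V_i,V_j]$ into $P_{ij}^1,\dots,P_{ij}^\ell$ by Lemma \ref{lem:slice}. Otherwise partition it into $\ell$ parts arbitrarily. Let $\calP$ be the resulting decomposition.

Call $P_{ij}^\alpha$ \emph{good} if it comes from Lemma \ref{lem:slice} and $\chi$ is constant and nonzero on it. Good parts have $\disc_2(\eta',1/\ell)$, and hence $\dev_2(\e_2(\ell),1/\ell)$ by Fact \ref{fact:count}(b). A pair that lies in no good part has color $0$, or joins an exceptional pair of classes $V_i,V_j$, or lies in one of the exceptional parts in Lemma \ref{lem:slice}. The number of such pairs is at most
\begin{equation}\label{eq:bad}
6\delta n^2+2\eta n^2+M(1/\ell+\eta')n^2\leq10\delta n^2\leq\e_1\binom n2.
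\end{equation}
Thus $\calP$ is a $(t,\ell,\e_1,\e_2(\ell))$-decomposition.

\medskip
\noindent\emph{Step 3: homogeneity and regularity.}
Call a triad \emph{good} if its three parts are good. By \eqref{eq:bad}, all but at most $10\delta n^3$ triples are triangles of good triads.

Let $G$ be a good triad on $V_i,V_j,V_s$, and order its triangles as $(x,y,z)\in V_i\times V_j\times V_s$. Each of these three classes lies inside one of $U_1,\dots,U_{t_1}$. So by $(*)$ all triangles of $G$ have the same type, and $g$ makes the same guess for all of them. If $G$ is not $\mu$-homogeneous, this guess is wrong for more than $\mu|K_3^{(2)}(G)|$ triangles. Distinct triads share no triangles, and $g$ errs at most $\delta n^3$ times. Hence the good triads that are not $\mu$-homogeneous have at most $\delta n^3/\mu$ triangles in total.

It follows that all but at most
\[
10\delta n^3+\frac{\delta n^3}\mu\leq\frac{11\delta n^3}\mu=\frac{11}{100}\e_1n^3\leq\e_1\binom n3
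\]
triples are triangles of good $\mu$-homogeneous triads. By Proposition \ref{prop:hom}, applied with $d=1/\ell$ and with $\eta'$ in place of $\eta$, each such triad has $\dev_{2,3}(\e_1,\e_2(\ell))$ with respect to $H$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:hom}}

By Fact \ref{fact:count}(b), the three bipartite graphs of $G$ have $\dev_2(8\eta,d)$. Let $X,Y,Z$ and $h$ be as in Definition \ref{def:triad}. For $(x_0,y_0,z_0)\in X\times Y\times Z$, let $\omega(x_0,y_0,z_0)$ be the probability, over a random $(x_1,y_1,z_1)\in X\times Y\times Z$, that $G$ contains the nine pairs
\[
x_0y_1,\ x_1y_0,\ x_1y_1,\quad x_0z_1,\ x_1z_0,\ x_1z_1,\quad y_0z_1,\ y_1z_0,\ y_1z_1.
\]
The product in \eqref{eq:oct} vanishes unless all nine are present, and $|h|\leq1$. So the left side of \eqref{eq:oct} is at most $\EE(|h|\omega)$.

Fact \ref{fact:count}(a), applied to graphs with $9$ and $18$ edges, gives $\EE\omega=d^9\pm9\eta$ and $\EE\omega^2=d^{18}\pm18\eta$. Therefore $\EE(\omega-d^9)^2\leq36\eta$, and so $\EE|\omega-d^9|\leq6\sqrt\eta$. Applied to a triangle, the same fact gives
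\[
\EE|h|=2d_H(G)\big(1-d_H(G)\big)\frac{|K_3^{(2)}(G)|}{|X||Y||Z|}\leq2\mu(d^3+3\eta)\leq2\mu d^3+3\eta.
\]
Consequently
\[
\EE(|h|\omega)\leq d^9\,\EE|h|+\EE|\omega-d^9|\leq2\mu d^{12}+9\sqrt\eta\leq3\mu d^{12},
\]
as required.\qed

\begin{thebibliography}{99}

\bibitem{AFP} N. Ackerman, C. Freer and R. Patel, \emph{The entropy function of an invariant measure}, arXiv:1809.02290.

\bibitem{AFN} N. Alon, E. Fischer and I. Newman, \emph{Efficient testing of bipartite graphs for forbidden induced subgraphs}, SIAM J. Comput. \textbf{37} (2007).

\bibitem{CPT} A. Chernikov, D. Palac\'in and K. Takeuchi, \emph{On $n$-dependence}, Notre Dame J. Form. Log. \textbf{60} (2019).

\bibitem{CT} A. Chernikov and H. Towsner, \emph{Hypergraph regularity and higher arity VC-dimension}, arXiv:2010.00726.

\bibitem{Er} P. Erd\H os, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964).

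\bibitem{FPS} J. Fox, J. Pach and A. Suk, \emph{Erd\H os--Hajnal conjecture for graphs with bounded VC-dimension}, Discrete Comput. Geom. \textbf{61} (2019).

\bibitem{FR} P. Frankl and V. R\"odl, \emph{Extremal problems on set systems}, Random Structures Algorithms \textbf{20} (2002).

\bibitem{GSW} L. Gishboliner, A. Shapira and Y. Wigderson, \emph{Regularity for hypergraphs with bounded $\VC_2$ dimension}, arXiv:2508.09969.

\bibitem{Go} W. T. Gowers, \emph{Quasirandomness, counting and regularity for $3$-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006).

\bibitem{HJS} H. Hatami, S. Janson and B. Szegedy, \emph{Graph properties, graph limits and entropy}, arXiv:1312.5626.

\bibitem{HLW} D. Haussler, N. Littlestone and M. K. Warmuth, \emph{Predicting $\{0,1\}$-functions on randomly drawn points}, Inform. and Comput. \textbf{115} (1994).

\bibitem{Is} Y. Ishigami, \emph{A simple regularization of hypergraphs}, arXiv:math/0612838.

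\bibitem{KS} J. Koml\'os and M. Simonovits, \emph{Szemer\'edi's regularity lemma and its applications in graph theory}, in Combinatorics, Paul Erd\H os is Eighty, Vol. 2, Bolyai Soc. Math. Stud. \textbf{2}, 1996.

\bibitem{LS} L. Lov\'asz and B. Szegedy, \emph{Regularity partitions and the topology of graphons}, in An Irregular Mind, Bolyai Soc. Math. Stud. \textbf{21}, 2010.

\bibitem{MS} G. Moshkovitz and A. Shapira, \emph{A tight bound for hypergraph regularity}, Geom. Funct. Anal. \textbf{29} (2019).

\bibitem{Sa} N. Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A \textbf{13} (1972).

\bibitem{Sh1} S. Shelah, \emph{A combinatorial problem; stability and order for models and theories in infinitary languages}, Pacific J. Math. \textbf{41} (1972).

\bibitem{Sh2} S. Shelah, \emph{Strongly dependent theories}, Israel J. Math. \textbf{204} (2014).

\bibitem{Sz} E. Szemer\'edi, \emph{Regular partitions of graphs}, in Probl\`emes combinatoires et th\'eorie des graphes, Colloq. Internat. CNRS \textbf{260}, 1978.

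\bibitem{T18} C. Terry, \emph{$\VC_\ell$-dimension and the jump to the fastest speed of a hereditary $\mathcal L$-property}, Proc. Amer. Math. Soc. \textbf{146} (2018); arXiv:1701.00470.

\bibitem{T23} C. Terry, \emph{An improved bound for regular decompositions of $3$-uniform hypergraphs of bounded $\VC_2$-dimension}, Model Theory \textbf{2} (2023), 325--356; arXiv:2204.08537.

\bibitem{T2} C. Terry, \emph{Growth of regular partitions 2: weak regularity}, arXiv:2404.01293.

\bibitem{T4} C. Terry, \emph{Growth of regular partitions 4: strong regularity and the pairs partition}, arXiv:2404.02030.

\bibitem{TW} C. Terry and J. Wolf, \emph{Irregular triads in $3$-uniform hypergraphs}, arXiv:2111.01737.

\end{thebibliography}
\end{document}
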